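\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pt}{\partial_t}
\newcommand{\Pran}{\mathrm{Pr}}
\newcommand{\tm}{\underline{\theta}}
\newcommand{\tM}{\overline{\theta}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Ghost effect system]{On the global existence of large solutions to the ghost effect system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time dependent ghost effect system on the torus, with the viscosity, heat conductivity and thermal stress given by kinetic theory. We prove that global weak solutions exist in two and three dimensions for all finite energy data whose ratio of maximal to minimal temperature is below an explicit constant. The constant is $7/3$ for Maxwell molecules and exceeds $2.75$ for hard spheres. The velocity and the temperature gradient may be arbitrarily large. In two dimensions the solution is unique and smooth for positive times. In three dimensions weak-strong uniqueness holds and every weak solution is eventually smooth. The proof uses an effective velocity in which all third order terms reduce to one capillary term with a positive coefficient. This yields a Lyapunov functional, and our bound on the temperature ratio is sharp for its monotonicity.
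\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ghost effect system on $(0,\infty)\times\T^d$, $d=2,3$,
\begin{align}
&\pt\rho+\dive(\rho u)=0,\qquad \rho\theta=1,\label{eq:g1}\\
&\pt(\rho u)+\dive(\rho u\otimes u)+\nabla p=\dive(\mathbb S-\mathbb K),\label{eq:g2}\\
&\dive u=\dive(k(\theta)\nabla\theta),\label{eq:g3}
\end{align}
with initial data
\begin{equation}\label{eq:id}
\theta(0,x)=\theta^0(x),\qquad u(0,x)=u^0(x).
\end{equation}
Here $\rho$, $\theta$ and $u$ are the density, temperature and velocity of a gas, and $p$ is the multiplier of the constraint \eqref{eq:g3}. The viscous stress and the thermal stress are
\begin{align*}
\mathbb S&=2\mu(\theta)\Big(Du-\tfrac13\dive u\,\mathbb I\Big),\\
\mathbb K&=\mu(\theta)^2\Big[K_1\Big(\nabla^2\theta-\tfrac13\Delta\theta\,\mathbb I\Big)+\frac{K_2}{\theta}\Big(\nabla\theta\otimes\nabla\theta-\tfrac13|\nabla\theta|^2\,\mathbb I\Big)\Big].
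\end{align*}
For molecules interacting through an inverse power law, and for hard spheres, kinetic theory gives in suitable units
\begin{equation}\label{eq:coeff}
\mu(\theta)=\theta^s,\qquad k(\theta)=\frac{\theta^s}{\Pran},
\end{equation}
where the Prandtl number $\Pran$ and the Burnett coefficients $K_1,K_2$ are constants \cite{CC,KGF}. For Maxwell molecules $s=1$, $\Pran=2/3$ and $K_1=K_2=3$. For hard spheres $s=1/2$, $\Pran\approx0.66$, $K_1\approx2.42$ and $K_2>0$.

System \eqref{eq:g1}-\eqref{eq:g3} is the formal limit of the Boltzmann equation when the Knudsen and Mach numbers are small and comparable, while the temperature varies by an amount of order one. In this regime it replaces the incompressible Navier-Stokes-Fourier system. The steady equations are due to Kogan, Galkin and Fridlender \cite{KGF} and to Sone \cite{S}, and the unsteady ones were derived in \cite{DEL,Bo,BLUY}. The steady limit was justified for small temperature variations by Esposito, Guo, Marra and Wu \cite{EGMW}. A basic question is whether \eqref{eq:g1}-\eqref{eq:id} has a global theory for large data, like the one that Leray and Ladyzhenskaya built for the isothermal case.

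Levermore, Sun and Trivisa \cite{LST} proved local well-posedness for smooth data. Global results were first obtained without the thermal stress, that is, for the zero Mach number system. Lions \cite[Section 8.8]{L} constructed global weak solutions in two dimensions for densities close to a constant, and Danchin and Liao \cite{DL} treated small data in critical spaces. Bresch, Essoufi and Sy \cite{BES} and Liao \cite{Li} removed the smallness under an algebraic relation between $\mu$ and $k$.

The closest work to ours is that of Bresch, Giovangigli and Zatorska \cite{BGZ}. They relaxed this relation by means of a two-velocity entropy and extended the result of Lions to three dimensions. They also obtained global weak solutions of a ghost effect system for a particular choice of the coefficients. Their existence theorems assume that the viscosity increases with the density, and hence decreases with the temperature, which is the opposite of \eqref{eq:coeff}. Strong solutions of the ghost effect system were studied by Huang and Tan \cite{HT}. To our knowledge, all earlier global results for \eqref{eq:g1}-\eqref{eq:g3} in more than one dimension require either a special relation between the coefficients or a small parameter.

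There are two difficulties. First, the momentum equation contains third derivatives of $\theta$, with coefficients that we are not free to choose. Second, $u$ is not solenoidal, so the pressure does work. The kinetic energy therefore satisfies no evident balance, and the conservation of total energy says nothing about it in the limit of zero Mach number.

We write $u=v+k(\theta)\nabla\theta$, with $\dive v=0$, as in \cite{BES,Li,BGZ}. The third order terms produced by this substitution have the same form as the thermal stress, so all of them combine into one capillary term. This way of collecting third order terms was used for the quantum Navier-Stokes equations by J\"ungel \cite{J} and by Antonelli and Spirito \cite{AS}. For Maxwell molecules, the cancellation of the thermal stress against part of the viscous stress was noticed by Brenner \cite{Br}. In our case the coefficient of the capillary term is
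\begin{equation}\label{eq:beta}
\beta=1+2s\Pran+\Pran^2(K_2-2sK_1),
\end{equation}
and it is positive for the gases above. When $\beta>0$, the work of the capillary force cancels exactly against a term in the evolution of $\int\rho|k\nabla\theta|^2$. We obtain an identity for a two-velocity energy of the type introduced in \cite{BD,BGZ}. Its dissipation has no sign in general, but after adding a null Lagrangian it becomes pointwise positive in an explicit range of temperatures.

Our results are complete within that range. We do not treat arbitrary temperature ratios or domains with walls. Beyond the range the energy can increase, and global existence for large data remains open.

The paper is organized in the following way. Section \ref{sect:defs} contains the definition of weak solutions and the statements. In Section \ref{sect:apriori} we reformulate the system and derive the a priori estimates. Existence is proved in Section \ref{sect:exist}, regularity and uniqueness in Section \ref{sect:uniq}, and sharpness in Section \ref{sect:sharp}.

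\section{Notations, Definitions and Main Results}\label{sect:defs}

\noindent{\bf Notations}\smallskip

We set $\T^d=(\R/2\pi\mathbb Z)^d$. Integrals without a domain are over $\T^d$, and $\|\cdot\|_q$ is the norm of $L^q(\T^d)$. We write $L^q_tX$ for Bochner spaces on bounded time intervals. Our conventions are
\[
(\nabla v)_{ij}=\partial_jv_i,\qquad (f\otimes g)_{ij}=f_ig_j,\qquad(\dive\mathbb M)_i=\partial_j\mathbb M_{ij}.
\]
The symmetric and antisymmetric parts of $\nabla v$ are $Dv$ and $Av$, and $\mathbb P$ is the Leray projector.

We fix $s\ge0$, $\Pran>0$, $K_1,K_2\in\R$ and $0<\tm\le\tM$. Unless otherwise stated, the positive constants $c$ and $C$ depend only on these numbers. Let $\Phi$ and $N$ be primitives of $k(\theta)$ and $k(\theta)/\theta$, respectively. The functions $\mu,k,\Phi,N$ are evaluated at $\theta$ when no argument is shown. To a pair $(\theta,u)$ satisfying \eqref{eq:g3} we associate $\rho=1/\theta$ and
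\begin{equation}\label{eq:vz}
z=k\nabla\theta=\nabla\Phi,\qquad v=u-z,\qquad U=(v,\sqrt\beta\,z).
\end{equation}
Thus $\dive v=0$ and $\rho z=\nabla N$. The energy and the dissipation are
\begin{align}
E&=\frac12\int\rho|U|^2=\frac12\int\rho\big(|v|^2+\beta|z|^2\big),\label{eq:E}\\
\D&=\int\big[(2\mu+N)|Dv|^2-N|Av|^2\big]+\beta\int\big[(k+N)(\dive z)^2-N|\nabla z|^2\big].\label{eq:D}
\end{align}
Since $\int|Dv|^2=\int|Av|^2$ and $\int|\nabla z|^2=\int(\dive z)^2$, the value of $\D$ does not depend on the additive constant in $N$.

\medskip
\noindent{\bf Weak Solutions}\smallskip

The isotropic parts of $\mathbb S$ and $\mathbb K$ can be absorbed in the pressure, and they disappear when we use solenoidal test functions.

\begin{definition}\label{def:ws}
A pair $(\theta,u)$ is a global weak solution of \eqref{eq:g1}-\eqref{eq:id} if the following conditions hold.
\begin{enumerate}
\item Regularity: $\tm\le\theta\le\tM$,
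\[
\theta\in C_tL^2\cap L^\infty_tH^1\cap L^2_tH^2,\qquad u\in L^\infty_tL^2\cap L^2_tH^1,
\]
$u$ is weakly continuous in time with values in $L^2$, and \eqref{eq:id} holds.
\item Continuity equation and constraint: \eqref{eq:g1} and \eqref{eq:g3} hold in the sense of distributions.
\item Momentum equation: for every solenoidal $\varphi\in C_c^\infty([0,\infty)\times\T^d)$,
\[
\int\rho^0u^0\cdot\varphi(0)+\int_0^\infty\!\!\int\big[\rho u\cdot\pt\varphi+(\rho u\otimes u-\mathbb S+\mathbb K):\nabla\varphi\big]=0.
\]
\item Energy inequality: for $\tau=0$ and almost every $\tau>0$, and for all $t\ge\tau$,
\begin{equation}\label{eq:ei}
E(t)+\int_\tau^t\D\,dt'\le E(\tau).
\end{equation}
\end{enumerate}
It is called strong on $[0,T]$ if, on this interval, $U\in L^\infty_tH^1\cap L^2_tH^2$ and $\pt U\in L^2_tL^2$.
\end{definition}

The Gagliardo-Nirenberg inequality $\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|_2$ shows that, for $\tm\le\theta\le\tM$, the conditions $\theta\in L^2_tH^2$ and $z\in L^2_tH^1$ are equivalent. In particular all the terms above are well defined.

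\medskip
\noindent{\bf Main Results}\smallskip

We assume that
\begin{equation}\label{eq:H}
\beta>0,\qquad \int_1^{\tM/\tm}r^{s-1}\,dr<\sigma:=\min\Big\{2\Pran,\frac d{d-1}\Big\}.
\end{equation}
For $s>0$ the second condition reads $\tM/\tm<(1+s\sigma)^{1/s}$. The initial data satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
\theta^0\in H^1,\qquad \tm\le\theta^0\le\tM,\qquad u^0\in L^2,\\
\dive u^0=\dive(k(\theta^0)\nabla\theta^0),\qquad\int\rho^0u^0=0.
\end{gathered}
\end{equation}
The last condition can always be arranged by a Galilean transformation. We denote by $U^0$ and $E_0$ the initial values of $U$ and $E$.

\begin{theorem}\label{teo:exist}
Let $d\in\{2,3\}$ and assume \eqref{eq:H} and \eqref{eq:data}. Then \eqref{eq:g1}-\eqref{eq:id} has a global weak solution. Every weak solution satisfies
\begin{equation}\label{eq:decay}
\int_0^\infty\|U\|_{H^1}^2\,dt\le CE_0,\qquad E(t)\le CE_0e^{-ct}.
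\end{equation}
\end{theorem}

\begin{theorem}\label{teo:2d}
Let $d=2$ and assume \eqref{eq:H} and \eqref{eq:data}. Then the weak solution is unique, and it is smooth on $(0,\infty)\times\T^2$. If the data are smooth, it is smooth on $[0,\infty)\times\T^2$.
\end{theorem}

\begin{theorem}\label{teo:3d}
Let $d=3$ and assume \eqref{eq:H} and \eqref{eq:data}.
\begin{enumerate}
\item If a weak solution is strong on $[0,T]$, then all weak solutions with the same data coincide with it on $[0,T]$.
\item If $U^0\in H^1$, there is a weak solution that is strong on $[0,T]$ for $T=c\|\nabla U^0\|_2^{-4}$.
\item Every weak solution is smooth on $(CE_0,\infty)\times\T^3$.
\end{enumerate}
\end{theorem}

If $\Pran\le1$ for $d=2$, or $\Pran\le3/4$ for $d=3$, then $\sigma=2\Pran$. In this case the temperature range in \eqref{eq:H} is optimal for the decay of the energy.

\begin{proposition}\label{prop:sharp}
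Let $d\in\{2,3\}$, $\beta>0$ and $\int_1^{\tM/\tm}r^{s-1}\,dr>2\Pran$. There are smooth data satisfying \eqref{eq:data} for which $\D<0$. Every smooth solution with these data has $E'(0)>0$.
\end{proposition}

\begin{remark}
For Maxwell molecules $\beta=1$, and \eqref{eq:H} becomes $\tM/\tm<7/3$. Since $\int\rho v\cdot z=\int v\cdot\nabla N=0$, in this case $E$ is the kinetic energy. For hard spheres $\beta\ge1+\Pran-\Pran^2K_1>0.6$, and \eqref{eq:H} becomes $\tM/\tm<(1+\Pran)^2$, a number larger than $2.75$.
\end{remark}

\begin{remark}
If $K_1=K_2=0$, then $\beta=1+2s\Pran>0$. Hence the theorems also apply to the zero Mach number system with the coefficients \eqref{eq:coeff}.
\end{remark}

\begin{remark}
For constant $\theta^0$ the system reduces to the incompressible Navier-Stokes equations. Unconditional regularity or uniqueness for $d=3$ would therefore include the corresponding statement for those equations.
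\end{remark}

\section{A priori estimates}\label{sect:apriori}

We begin with the equations for $v$ and $z$. We write $F\equiv G$ when $F-G$ is a spatial gradient. For a scalar $f$ and a vector field $g$ in $H^1$, the product rule gives
\begin{equation}\label{eq:elem}
\dive(\nabla f\otimes g)+\dive(f\nabla g^T)=\nabla\dive(fg).
\end{equation}

\begin{lemma}\label{lem:ref}
Let $(\theta,u)$ satisfy conditions (1) and (2) of Definition \ref{def:ws}. Then
\begin{equation}\label{eq:Z}
\pt(\rho z)+\dive(z\otimes\rho u)=-\dive\big(N\nabla v^T+N\nabla z\big)+\nabla\big((k+N)\dive z\big).
\end{equation}
Moreover, condition (3) is equivalent to
\begin{equation}\label{eq:V}
\pt(\rho v)+\dive(v\otimes\rho u)\equiv\dive\big(2\mu Dv+N\nabla v^T+\beta N\nabla z\big),
\end{equation}
understood in the same weak sense.
\end{lemma}

\begin{proof}
We have $\pt\rho=-\dive(\rho u)\in L^2_tL^{3/2}$, so the chain rule applies. It gives $\pt\theta+u\cdot\nabla\theta=\theta\dive u$, and hence
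\[
\pt N+\dive(Nu)=(k+N)\dive u.
\]
We take the gradient and use \eqref{eq:elem} with $f=N$ and $g=u$. Since $\nabla N=\rho z$, $\dive u=\dive z$ and $\nabla z$ is symmetric, we obtain \eqref{eq:Z}.

Subtracting \eqref{eq:Z} from \eqref{eq:g2}, we see that the latter is equivalent to
\begin{equation}\label{eq:V0}
\pt(\rho v)+\dive(v\otimes\rho u)\equiv\dive\big(2\mu Dv+N\nabla v^T+N\nabla z\big)+\dive\mathbb M,
\end{equation}
where $\mathbb M=2\mu\nabla z-K_1\mu^2\nabla^2\theta-K_2\mu^2\theta^{-1}\nabla\theta\otimes\nabla\theta$. Set $a=1/\Pran$ and $\mathbb Q=\theta^{2s-1}\nabla\theta\otimes\nabla\theta$. Then
\[
\mathbb M=(2a-K_1)\,\theta^{2s}\nabla^2\theta+(2as-K_2)\,\mathbb Q.
\]
By \eqref{eq:elem},
\begin{equation}\label{eq:third}
\begin{aligned}
&\dive(\theta^{2s}\nabla^2\theta)\equiv-2s\dive\mathbb Q,\\
&\dive(N\nabla z)\equiv-\dive(\rho z\otimes z)=-a^2\dive\mathbb Q.
\end{aligned}
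\end{equation}
Therefore
\[
\dive\mathbb M\equiv-(2as-2sK_1+K_2)\dive\mathbb Q\equiv(\beta-1)\dive(N\nabla z),
\]
and \eqref{eq:V0} is the same as \eqref{eq:V}.
\end{proof}

As in \cite{BGZ}, we regard \eqref{eq:Z}-\eqref{eq:V} as one second order system. Let $\V$ be the space of pairs $U=(v,\sqrt\beta z)\in H^1\times H^1$ such that $\dive v=0$ and $z$ is a gradient. For $U,U'\in\V$ and a measurable function $\theta$ with values in $[\tm,\tM]$, set
\begin{align*}
B_\theta(U,U')={}&\int\big(2\mu Dv+N\nabla v^T+\beta N\nabla z\big):\nabla v'\\
&+\beta\int\big[(k+N)\dive z\,\dive z'-N(\nabla v^T+\nabla z):\nabla z'\big].
\end{align*}
In this definition $z$ need not be related to $\theta$. We also write $B_\theta(U,U')=\int\mathbb A(\theta)\nabla U:\nabla U'$, where the linear map $\mathbb A$ depends smoothly on $\theta$. By Lemma \ref{lem:ref}, a weak solution satisfies
\begin{equation}\label{eq:U}
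\frac d{dt}\int\rho U\cdot U'=\int\rho U\cdot(\pt U'+u\cdot\nabla U')-B_\theta(U,U')
\end{equation}
for all smooth $U'$ with values in $\V$.

The next lemma is the main step. From here to the end of Section \ref{sect:uniq} we assume \eqref{eq:H}.

\begin{lemma}\label{lem:coer}
For $U\in\V$, the quantity $B_\theta(U,U)$ is given by the right-hand side of \eqref{eq:D}. For a suitable additive constant in $N$, the total integrand in \eqref{eq:D} is a quadratic form in $\nabla U$ that is bounded below by $c|\nabla U|^2$. In particular,
\begin{equation}\label{eq:coer}
B_\theta(U,U)\ge c\|\nabla U\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla z$ is symmetric, $\nabla z:\nabla v=\nabla v^T:\nabla z$. The two mixed terms in $B_\theta(U,U)$ therefore cancel. Together with $\nabla v^T:\nabla v=|Dv|^2-|Av|^2$, this gives the first claim, which does not use \eqref{eq:H}.

The function $N$ is increasing, and by \eqref{eq:H}
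\[
N(\tM)-N(\tm)=\frac{\tm^s}{\Pran}\int_1^{\tM/\tm}r^{s-1}\,dr<\min\Big\{2\mu(\tm),\frac d{d-1}k(\tm)\Big\}.
\]
The functions $\mu$ and $k$ are nondecreasing. Hence we can choose the constant in $N$ so that, on $[\tm,\tM]$,
\[
-N>0,\qquad2\mu+N>0,\qquad k+\frac{d-1}dN>0.
\]
The integrand in \eqref{eq:D} equals
\[
(2\mu+N)|Dv|^2-N|Av|^2+\beta\Big(k+\frac{d-1}dN\Big)(\dive z)^2-\beta N\Big|\nabla z-\frac{\dive z}d\,\mathbb I\Big|^2,
\]
and all four coefficients are bounded below by a positive constant.
\end{proof}

We keep this choice of $N$. The remaining estimates are proved for approximate solutions. Let $X_n$ be the space of solenoidal trigonometric polynomials of degree at most $n$, and let $\V_n=\{U\in\V:v\in X_n\}$. Since $\rho z=\nabla N=-b(\rho)\nabla\rho$ with $b(\rho)=\rho^{-s-1}/\Pran$, the continuity equation can be written as
\begin{equation}\label{eq:par}
\pt\rho+v\cdot\nabla\rho=\dive(b(\rho)\nabla\rho).
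\end{equation}
An \emph{approximate solution} is a smooth pair $(\theta,v)$ such that $\tm\le\theta\le\tM$, $v(t)\in X_n$, $\int\rho v=0$, equation \eqref{eq:par} holds, and \eqref{eq:V} holds when tested with elements of $X_n$. We set $u=v+z$. Equation \eqref{eq:Z} follows from \eqref{eq:par} alone, so an approximate solution satisfies
\begin{equation}\label{eq:Un}
\int\rho(\pt U+u\cdot\nabla U)\cdot U'+B_\theta(U,U')=0\qquad\text{for all }U'\in\V_n.
\end{equation}
All derivatives of $U$ in space and time are admissible choices of $U'$. We will often use
\begin{equation}\label{eq:basic}
|u|+|\nabla\theta|+|\nabla\rho|\le C|U|,\qquad\|U\|_{H^1}\le C\|\nabla U\|_2.
\end{equation}
The second inequality is Poincar\'e's, and it holds because $\int\rho v=0$ and $\int z=0$. All constants below are independent of $n$.

\begin{lemma}\label{lem:energy}
An approximate solution satisfies $E'+\D=0$.
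\end{lemma}

\begin{proof}
Take $U'=U$ in \eqref{eq:Un}, and use the continuity equation and Lemma \ref{lem:coer}.
\end{proof}

The form $B_\theta$ is not symmetric, so testing with $\pt U$ does not produce a time derivative. We test with $-\Delta U$ instead, and use the equation to estimate $\pt U$.

\begin{lemma}\label{lem:h1}
For an approximate solution, $Y=\int\rho|\nabla U|^2$ satisfies
\begin{equation}\label{eq:h1}
Y'+c\big(\|\nabla^2U\|_2^2+\|\pt U\|_2^2\big)\le
\begin{cases}CE\,Y^2&\text{if }d=2,\\ CY^3&\text{if }d=3.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Set $G=-\rho u\cdot\nabla U+\dive(\mathbb A(\theta)\nabla U)$, so that \eqref{eq:Un} reads
\begin{equation}\label{eq:G}
\int\rho\,\pt U\cdot U'=\int G\cdot U'.
\end{equation}
Let $\Lambda=\||U||\nabla U|\|_2$. Taking $U'=\pt U$ and using \eqref{eq:basic}, we get
\begin{equation}\label{eq:Ut}
\|\pt U\|_2\le C\|G\|_2\le C\big(\|\nabla^2U\|_2+\Lambda\big).
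\end{equation}
Now take $U'=-\Delta U$ in \eqref{eq:Un}. Integrating by parts and using $\pt\rho=-\dive(\rho u)$, we have
\begin{align*}
-\int\rho\,\pt U\cdot\Delta U&=\frac12Y'-\frac12\int\rho u\cdot\nabla|\nabla U|^2+\sum_l\int\partial_l\rho\,\pt U\cdot\partial_lU,\\
B_\theta(U,-\Delta U)&=\sum_lB_\theta(\partial_lU,\partial_lU)+\sum_l\int\partial_l(\mathbb A(\theta))\nabla U:\nabla\partial_lU.
\end{align*}
The convective term is bounded by $C\Lambda\|\nabla^2U\|_2$. By \eqref{eq:coer} and \eqref{eq:basic},
\[
Y'+c\|\nabla^2U\|_2^2\le C\Lambda\big(\|\nabla^2U\|_2+\|\pt U\|_2\big).
\]
By \eqref{eq:Ut} and Young's inequality, the left-hand side of \eqref{eq:h1} is at most $C\Lambda^2$. Finally,
\begin{align*}
\Lambda^2&\le\|U\|_4^2\|\nabla U\|_4^2\le C\|U\|_2\|\nabla U\|_2^2\|\nabla^2U\|_2&&\text{if }d=2,\\
\Lambda^2&\le\|U\|_6^2\|\nabla U\|_3^2\le C\|\nabla U\|_2^3\|\nabla^2U\|_2&&\text{if }d=3,
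\end{align*}
and we apply Young's inequality once more.
\end{proof}

\begin{lemma}\label{lem:hj}
Let $j\ge2$, and suppose that an approximate solution satisfies $\|U\|_{H^{j-1}}\le R$ on a time interval. Then on that interval $Y_j=\sum_{|\alpha|=j}\int\rho|\partial^\alpha U|^2$ satisfies
\begin{equation}\label{eq:hj}
Y_j'+c_RY_j^2\le C_R,
\end{equation}
where $c_R$ and $C_R$ may also depend on $j$.
\end{lemma}

\begin{proof}
We use two standard consequences of the Sobolev embedding for $d\le3$:
\begin{align}
\|fg\|_{H^r}&\le C\|f\|_{H^{r_1}}\|g\|_{H^{r_2}}\quad\text{if }0\le r\le r_1,r_2,\ \ r_1+r_2-r>\tfrac32,\label{eq:prod}\\
\int|f_1f_2f_3|&\le C\prod_{i=1}^3\|f_i\|_{H^{r_i}}\quad\text{if }r_i\ge0,\ \ r_1+r_2+r_3>\tfrac32.\label{eq:tri}
\end{align}
The functions $\rho$ and $\mathbb A(\theta)$ are smooth functions of $\Phi$. Since $\Phi$ is bounded and $\nabla\Phi=z$, they are bounded in $H^j$ by $C_R$. By \eqref{eq:prod},
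\begin{equation}\label{eq:conv}
\begin{gathered}
\|\rho u\cdot\nabla U\|_{H^{j-1}}\le C_R\|U\|_{H^{j+3/4}},\\
\|G\|_{H^{j-1}}\le C_R\|U\|_{H^{j+1}},\qquad\|\pt\rho\|_2\le C_R.
\end{gathered}
\end{equation}
Let $f$ be either $\rho$ or $\mathbb A(\theta)$, and let $1\le|\alpha|\le j$. The Leibniz rule and \eqref{eq:prod}, with $r=0$ and $r_1+r_2=j-\frac14$, give
\begin{equation}\label{eq:comm}
\|[\partial^\alpha,f]g\|_2\le C_R\|g\|_{H^{|\alpha|-1/4}}.
\end{equation}

Take $U'=\partial^{2\alpha}\pt U$ in \eqref{eq:G}, with $|\alpha|\le j-1$. By \eqref{eq:comm},
\[
\|\pt U\|_{H^{j-1}}\le C\|G\|_{H^{j-1}}+C_R\|\pt U\|_{H^{j-5/4}}.
\]
We interpolate the last norm between $L^2$ and $H^{j-1}$. Using \eqref{eq:Ut} and \eqref{eq:conv}, we obtain
\begin{equation}\label{eq:Utj}
\|\pt U\|_{H^{j-1}}\le C_R\|G\|_{H^{j-1}}\le C_R\|U\|_{H^{j+1}}.
\end{equation}

Next take $U'=(-1)^j\partial^{2\alpha}U$ in \eqref{eq:Un}, with $|\alpha|=j$. This gives
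\begin{align*}
\frac12\frac d{dt}\int\rho|\partial^\alpha U|^2&+B_\theta(\partial^\alpha U,\partial^\alpha U)
=\frac12\int\pt\rho\,|\partial^\alpha U|^2-\int[\partial^\alpha,\rho]\pt U\cdot\partial^\alpha U\\
&-\int\partial^\alpha(\rho u\cdot\nabla U)\cdot\partial^\alpha U-\int[\partial^\alpha,\mathbb A(\theta)]\nabla U:\nabla\partial^\alpha U.
\end{align*}
Each term on the right is at most $C_R\|U\|_{H^{j+3/4}}\|U\|_{H^{j+1}}$. For the first we use \eqref{eq:conv} and $H^{3/4}\subset L^4$. The second is a sum of integrals of $\partial^\gamma\rho\,\partial^{\alpha-\gamma}\pt U\cdot\partial^\alpha U$ with $|\gamma|\ge1$. To these we apply \eqref{eq:tri} with exponents $j-|\gamma|$, $|\gamma|-1$ and $3/4$, and then \eqref{eq:Utj}. In the third we integrate by parts once and use \eqref{eq:conv}. For the fourth we use \eqref{eq:comm}.

Summing over $\alpha$, and using \eqref{eq:coer} and interpolation, we find $Y_j'+c\|U\|_{H^{j+1}}^2\le C_R$. Since $Y_j\le C\|U\|_{H^{j-1}}\|U\|_{H^{j+1}}$, this implies \eqref{eq:hj}.
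\end{proof}

\section{Proof of Theorem \ref{teo:exist}}\label{sect:exist}

\noindent{\bf Approximate solutions}\smallskip

Define $\theta_n^0$ by letting $\Phi(\theta_n^0)$ be the mollification of $\Phi(\theta^0)$ at scale $1/n$. Let $v_n^0$ be the orthogonal projection of $v^0$ on $X_n$, minus the constant vector that makes $\int\rho_n^0v_n^0=0$. These constants tend to zero, because $\int\rho^0v^0=\int\rho^0u^0=0$. Thus
\begin{equation}\label{eq:datan}
\begin{gathered}
\tm\le\theta_n^0\le\tM,\qquad\theta_n^0\to\theta^0\text{ and }U_n^0\to U^0\text{ in }L^2,\\
\|\nabla^jU_n^0\|_2\le\|\nabla^jU^0\|_2\quad\text{for }j\ge1.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:approx}
For each $n$ there is a global approximate solution $(\theta_n,v_n)$ with data $(\theta_n^0,v_n^0)$.
\end{lemma}

\begin{proof}
We omit the index $n$ on the solution. Let $E_*$ be an upper bound for the initial energy, and let $C_*$ denote constants that may depend on $n$ and $E_*$. For $L\ge1$ and $T=1/L$, let $\mathcal B$ be the set of maps $w:[0,T]\to X_n$ with $w(0)=v^0$ and Lipschitz constant at most $L$ in the $L^2$ norm. This is a compact convex subset of $C([0,T];X_n)$, and $\|w(t)\|_{W^{1,\infty}}\le C_*$ on it, independently of $L$.

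Given $w\in\mathcal B$, solve \eqref{eq:par} with $w$ in place of $v$. After modifying $b$ outside $[1/\tM,1/\tm]$, this is a uniformly parabolic quasilinear equation in divergence form, with H\"older coefficients and smooth data. By \cite[Chapter V, Theorem 8.1]{LSU} it has a unique classical solution, with $C^{1+\alpha/2,2+\alpha}$ bounds that are uniform on $\mathcal B$. The solution is smooth in $x$, and $\tm\le\theta\le\tM$ by the maximum principle.

Equation \eqref{eq:Z} holds with $w$ in place of $v$ and $u=w+z$. We test it with $z$. The terms that are quadratic in $\nabla z$ are dissipative by Lemma \ref{lem:coer}, so
\[
\frac12\frac d{dt}\int\rho|z|^2\le\int N\nabla w^T:\nabla z=-\int\rho z\otimes z:\nabla w.
\]
Hence $\|z(t)\|_2\le C_*$. Now define $v:[0,T]\to X_n$ by $v(0)=v^0$ and
\[
\int\rho(\pt v+u\cdot\nabla v)\cdot\varphi+\int\big(2\mu Dv+N\nabla v^T\big):\nabla\varphi=\beta\int\rho z\otimes z:\nabla\varphi
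\]
for all $\varphi\in X_n$. This is a linear system of ordinary differential equations. Its mass matrix is uniformly positive, and its coefficients are continuous and bounded by $C_*$. Therefore $\|\pt v\|_2\le C_*$, and $v\in\mathcal B$ for a suitable $L=L(n,E_*)$.

The map $w\mapsto v$ is continuous, by the uniform H\"older bounds and uniqueness for \eqref{eq:par}. By Schauder's theorem it has a fixed point, which is smooth by parabolic regularity. By \eqref{eq:third} it satisfies \eqref{eq:V} on $X_n$, and constant test functions give $\int\rho v=0$. By Lemma \ref{lem:energy} the energy does not increase. The construction can therefore be repeated indefinitely with the same $T$.
\end{proof}

\medskip
\noindent{\bf Uniform bounds}\smallskip

By Lemmas \ref{lem:coer} and \ref{lem:energy},
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\|U_n\|_2^2+\int_0^\infty\|U_n\|_{H^1}^2\,dt\le CE_n(0),\qquad E_n(0)\to E_0.
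\end{equation}
It follows that $\rho_n$ is bounded in $L^\infty_tH^1\cap L^2_tH^2$, and that $\pt\rho_n=-\dive(\rho_nu_n)$ is bounded in $L^\infty_tH^{-1}$. Moreover, for a fixed solenoidal trigonometric polynomial $\varphi$ and large $n$, equation \eqref{eq:V} shows that $\frac d{dt}\int\rho_nv_n\cdot\varphi$ is bounded in $L^2_t$.

\medskip
\noindent{\bf Convergence}\smallskip

\begin{lemma}\label{lem:conv}
There is a pair $(\theta,u)$ satisfying condition (1) of Definition \ref{def:ws} such that, along a subsequence,
\begin{align*}
&\theta_n\to\theta\quad\text{in }C_tL^q\text{ for all }q<\infty,\\
&U_n\to U\quad\text{strongly in }L^2_tL^2\text{ and weakly in }L^2_tH^1,\\
&U_n(t)\rightharpoonup U(t)\quad\text{in }L^2\text{ for every }t\ge0.
\end{align*}
\end{lemma}

\begin{proof}
By the Aubin-Lions lemma, $\rho_n\to\rho$ in $C_tL^2\cap L^2_tH^1$. Together with the pointwise bounds, this gives the claims on $\theta_n$ and $z_n$, and the weak continuity of $z$.

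By the Arzel\`a-Ascoli theorem, $\mathbb P(\rho_nv_n)$ converges in the weak topology of $L^2$, locally uniformly in time, to a weakly continuous field $m$. By the Lax-Milgram theorem, $w\mapsto\mathbb P(\rho(t)w)$ is an isomorphism of the space of solenoidal $L^2$ fields. Define $v(t)$ by $\mathbb P(\rho(t)v(t))=m(t)$. Every weak limit point of $v_n(t)$ solves this equation, so $v_n(t)\rightharpoonup v(t)$. The same argument shows that $v$ is weakly continuous.

Since $L^2$ embeds compactly in $H^{-1}$, we have $\mathbb P(\rho_nv_n)\to\mathbb P(\rho v)$ in $L^2_tH^{-1}$. Also $v_n\rightharpoonup v$ in $L^2_tH^1$. Hence, for every $T$,
\[
\int_0^T\!\!\int\rho_n|v_n|^2=\int_0^T\langle\mathbb P(\rho_nv_n),v_n\rangle\,dt\longrightarrow\int_0^T\!\!\int\rho|v|^2.
\]
As $\sqrt{\rho_n}\,v_n\rightharpoonup\sqrt\rho\,v$, the convergence is strong, and so $v_n\to v$ in $L^2_tL^2$.
\end{proof}

Lemma \ref{lem:conv} allows us to pass to the limit in \eqref{eq:par}, and in \eqref{eq:V} tested with trigonometric polynomials. By density and Lemma \ref{lem:ref}, conditions (2) and (3) of Definition \ref{def:ws} hold.

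Along a further subsequence, $E_n(\tau)\to E(\tau)$ for $\tau=0$ and almost every $\tau>0$. For every $t$ we have $E(t)\le\liminf E_n(t)$. By Lemma \ref{lem:coer}, the integrand of $\D$ is a positive quadratic form in $\nabla U$ whose coefficients are continuous in $\theta$. Hence $\int_\tau^t\D$ is lower semicontinuous along the sequence, and \eqref{eq:ei} follows from Lemma \ref{lem:energy}. Thus $(\theta,u)$ is a weak solution.

Finally, let $(\theta,u)$ be any weak solution. Its momentum is conserved, so \eqref{eq:basic} holds and $\D\ge c\|U\|_{H^1}^2$. This gives the first bound in \eqref{eq:decay}. It also shows that $F(\tau)=\int_\tau^\infty E\,dt$ satisfies $cF\le E=-F'$ almost everywhere, so $F(\tau)\le CE_0e^{-c\tau}$. By \eqref{eq:ei}, $E(t)\le E_0$ for all $t$, and $E(t)\le F(t-1)$ for $t\ge1$. This proves the second bound in \eqref{eq:decay}, and Theorem \ref{teo:exist}.\qed

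\section{Proof of Theorems \ref{teo:2d} and \ref{teo:3d}}\label{sect:uniq}

\noindent{\bf Regularity}\smallskip

\begin{lemma}\label{lem:reg}
Let $(\theta,u)$ be the weak solution constructed in Section \ref{sect:exist}.
\begin{enumerate}
\item If $d=2$, then it is smooth for $t>0$, and up to $t=0$ if the data are smooth. Moreover,
\begin{equation}\label{eq:weighted}
\sup_{t>0}\,t\|\nabla U\|_2^2+\int_0^\infty t\big(\|\nabla^2U\|_2^2+\|\pt U\|_2^2\big)\,dt\le CE_0e^{CE_0^2}.
\end{equation}
\item If $d=3$ and $U^0\in H^1$, then it is strong on $[0,T]$ for $T=c\|\nabla U^0\|_2^{-4}$.
\item There is $\varepsilon_0>0$, depending only on the fixed parameters, such that if $d=3$ and $\|\nabla U^0\|_2\le\varepsilon_0$, then the solution is strong on every bounded interval and smooth for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We estimate the approximate solutions and pass to the limit.

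Let $d=2$. Multiplying \eqref{eq:h1} by $t$ gives
\[
(tY)'+ct\big(\|\nabla^2U\|_2^2+\|\pt U\|_2^2\big)\le Y+CE(0)\,Y\cdot tY.
\]
By \eqref{eq:unif}, $\int_0^\infty Y\,dt\le CE(0)$, so Gronwall's lemma yields \eqref{eq:weighted}. Without the weight it yields $Y(t)\le Y(0)e^{CE(0)^2}$.

Let $d=3$. Then \eqref{eq:h1} and \eqref{eq:datan} give (2). By Poincar\'e's inequality we also have $Y'\le-cY+CY^3$, so $Y$ does not increase if it is initially small. This gives the bounds of a strong solution in (3).

It remains to prove smoothness. If the $U_n$ are bounded in $H^{j-1}$ for $t\ge t_0$, then \eqref{eq:hj} gives
\[
Y_j(t)\le C_R\big(1+(t-t_0)^{-1}\big),\qquad Y_j(t)\le\max\{Y_j(t_0),C_R\}.
\]
By induction on $j$, in cases (1) and (3) all spatial derivatives of $U$ are bounded for $t\ge t_0$, whenever $t_0>0$. If the data are smooth, this also holds for $t_0=0$.

The equations express $\pt\rho$ and $\mathbb P(\rho\,\pt v)$ as smooth functions of spatial derivatives of $(\theta,v)$, followed in the second case by $\mathbb P$. The operator $w\mapsto\mathbb P(\rho w)$ is invertible on solenoidal fields in each $H^j$, by the argument that gave \eqref{eq:Utj}. Differentiating repeatedly in time, we find that the solution is smooth in $(t,x)$.
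\end{proof}

\medskip
\noindent{\bf Uniqueness}\smallskip

Let $(\theta,u)$ and $(\tilde\theta,\tilde u)$ be weak solutions with the same data, and set
\[
W=U-\tU,\qquad\tF=\pt\tU+\tilde u\cdot\nabla\tU.
\]
We first note that
\begin{equation}\label{eq:poinc}
\|\theta-\tilde\theta\|_6\le C\|W\|_2.
\end{equation}
Indeed, $\rho$ is a strictly decreasing smooth function of $\Phi$, and $\int\rho=\int\tilde\rho$. Hence $\int(\Phi(\theta)-\Phi(\tilde\theta))g=0$ for some function $g$ with $c\le g\le C$. The gradient of $\Phi(\theta)-\Phi(\tilde\theta)$ is $z-\tilde z$, so \eqref{eq:poinc} follows from the Poincar\'e-Sobolev inequality.

\begin{lemma}\label{lem:rel}
Suppose that $(\tilde\theta,\tilde u)$ has the regularity of a strong solution on $[\tau,T]$ for every $\tau\in(0,T)$. Suppose also that
\[
J=\int(\rho-\tilde\rho)\tF\cdot W+\int\rho\,\big((u-\tilde u)\cdot\nabla\tU\big)\cdot W+(B_\theta-B_{\tilde\theta})(\tU,W)
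\]
belongs to $L^1(0,T)$. Then, for $t\le T$,
\begin{equation}\label{eq:rel}
\|W(t)\|_2^2+\int_0^t\|\nabla W\|_2^2\,dt'\le C\int_0^t|J|\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Let $I=\int\rho\,(U\cdot\tU-\frac12|\tU|^2)$, so that $E-I=\frac12\int\rho|W|^2$. On $[\tau,T]$ we may take $U'=\tU$ in \eqref{eq:U}, and test the continuity equation for $\rho$ with $\frac12|\tU|^2$. Both steps are justified by mollifying $\tU$, since $u\otimes U\in L^2_tL^{3/2}$ and $\nabla\tU\in L^2_tL^3$. We obtain
\[
I'=\int\rho W\cdot(\pt\tU+u\cdot\nabla\tU)-B_\theta(U,\tU).
\]
For almost every $t$ we have $W(t)\in\V$, and the equation for $\tU$ gives $\int\tilde\rho\,\tF\cdot W=-B_{\tilde\theta}(\tU,W)$. Therefore
\[
I'=J-B_\theta(\tU,W)-B_\theta(U,\tU)=J+B_\theta(W,W)-B_\theta(U,U).
\]
Weak continuity and \eqref{eq:ei} imply that $U(\tau)$ and $\tU(\tau)$ converge strongly to $U^0$ in $L^2$ as $\tau\to0$. Hence $I(\tau)\to E_0$. We integrate $I'$ over $(0,t)$ and subtract the result from \eqref{eq:ei}. This gives
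\[
\frac12\int\rho|W|^2(t)+\int_0^tB_\theta(W,W)\,dt'\le-\int_0^tJ\,dt',
\]
and \eqref{eq:rel} follows from \eqref{eq:coer}.
\end{proof}

By H\"older's inequality and \eqref{eq:poinc}, in both dimensions,
\begin{equation}\label{eq:J3}
\begin{aligned}
|J|&\le C\|\theta-\tilde\theta\|_6\big(\|\tF\|_2\|W\|_3+\|\nabla\tU\|_3\|\nabla W\|_2\big)+C\|\nabla\tU\|_3\|W\|_2\|W\|_6\\
&\le C\big(\|\tF\|_2+\|\tU\|_{H^2}\big)\|W\|_2\|W\|_{H^1}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:3d}]
If $(\tilde\theta,\tilde u)$ is strong on $[0,T]$, then $\|\tF\|_2+\|\tU\|_{H^2}\in L^2(0,T)$. By \eqref{eq:rel}, \eqref{eq:J3}, Young's inequality and Gronwall's lemma, $W=0$. By \eqref{eq:poinc}, $\theta=\tilde\theta$. This proves (1). Statement (2) is part of Lemma \ref{lem:reg}.

For (3), let $(\theta,u)$ be any weak solution. By \eqref{eq:decay} there is a time $\tau\le CE_0$ at which \eqref{eq:ei} holds and $\|\nabla U(\tau)\|_2\le\varepsilon_0$. From that time on, $(\theta,u)$ is a weak solution with data $(\theta(\tau),u(\tau))$. By (1), it coincides with the solution given by Lemma \ref{lem:reg}(3), which is smooth after time $\tau$.
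\end{proof}

In two dimensions the bound \eqref{eq:J3} is not integrable at $t=0$ for data of finite energy. We use instead the time weights in \eqref{eq:weighted}, in the manner of the uniqueness proofs for inhomogeneous incompressible fluids in \cite{PZZ,CDSV}.

\begin{proof}[Proof of Theorem \ref{teo:2d}]
Let $(\tilde\theta,\tilde u)$ be the solution of Lemma \ref{lem:reg}(1), and let $(\theta,u)$ be any weak solution with the same data. It suffices to show that they coincide. By Ladyzhenskaya's inequality, $U$ and $\tU$ belong to $L^4_tL^4$.

The difference $r=\rho-\tilde\rho$ satisfies $r(0)=0$ and
\[
\pt r+\tilde v\cdot\nabla r+\dive\big(\rho(v-\tilde v)\big)=\dive\big(b(\rho)\nabla r+(b(\rho)-b(\tilde\rho))\nabla\tilde\rho\big).
\]
We multiply by $r^3$ and set $q=r^2$. Young's and Ladyzhenskaya's inequalities give
\begin{align*}
\frac d{dt}\|q\|_2^2+c\|\nabla q\|_2^2&\le C\int q|W|^2+C\int q^2|\tU|^2\\
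&\le C\|q\|_2\|W\|_4^2+C\|\tU\|_4^2\|q\|_2\|q\|_{H^1}.
\end{align*}
Hence $\frac d{dt}\|q\|_2^2\le C\|q\|_2\|W\|_4^2+C(1+\|\tU\|_4^4)\|q\|_2^2$. In the rest of the proof, $C$ may depend on $E_0$. By Gronwall's lemma, for $t\le1$,
\begin{equation}\label{eq:r4}
\|\theta(t)-\tilde\theta(t)\|_4\le C\sqrt t\,h(t),\qquad h(t)^2=\frac1t\int_0^t\|W\|_4^2\,dt'.
\end{equation}

Fix $T_0\le1$. All the following norms in time are taken on $(0,T_0)$. Set
\[
Z=\|W\|_{L^\infty_tL^2}^2+\|\nabla W\|_{L^2_tL^2}^2.
\]
The inequalities of Hardy and Ladyzhenskaya give $\|h\|_{L^4_t}\le C\|W\|_{L^4_tL^4}\le CZ^{1/2}$. By \eqref{eq:r4},
\[
|J|\le C\sqrt t\,h\big(\|\tF\|_2\|W\|_4+\|\nabla\tU\|_4\|\nabla W\|_2\big)+C\|\nabla\tU\|_2\|W\|_4^2.
\]
Therefore $\int_0^{T_0}|J|\,dt\le C\omega(T_0)Z$, where
\[
\omega(T_0)=\|\sqrt t\,\tF\|_{L^2_tL^2}+\|\sqrt t\,\nabla\tU\|_{L^4_tL^4}+\|\nabla\tU\|_{L^2_tL^2}.
\]
These three norms are finite. Indeed, \eqref{eq:weighted} and Ladyzhenskaya's inequality give $\sqrt t\,\nabla\tU\in L^4_tL^4$, and then $\sqrt t\,\tilde u\cdot\nabla\tU\in L^2_tL^2$. Hence $\omega(T_0)\to0$ as $T_0\to0$.

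Lemma \ref{lem:rel} now gives $Z\le C\omega(T_0)Z$, so $W=0$ on $[0,T_0]$ for small $T_0$. For $t\ge T_0$ the solution $(\tilde\theta,\tilde u)$ is smooth. We conclude from \eqref{eq:rel}, \eqref{eq:J3} and Gronwall's lemma that $W=0$ for all times. By \eqref{eq:poinc}, $\theta=\tilde\theta$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sect:sharp}

The hypothesis means that $N(\tM)-N(\tm)>2\mu(\tm)$. We normalize $N$ by $N(\tm)=-2\mu(\tm)$, so that $N(\tM)>0$, and we set
\[
Q(\theta,v)=\int\big[(2\mu+N)|Dv|^2-N|Av|^2\big].
\]
We make $Q$ negative with a hot disc in almost rigid rotation, surrounded by cold gas in almost irrotational motion. It is enough to consider $d=2$, since a planar example extends to $\T^3$ independently of $x_3$.

Let $O_\varepsilon$ be the disc of radius $\varepsilon$ centered at the origin. Let $\theta=\tM$ in $O_\varepsilon$ and $\theta=\tm$ elsewhere. Let $v=\nabla^\perp\psi\in H^1$, where
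\[
\Delta\psi=\mathbf 1_{O_\varepsilon}-\frac{\pi\varepsilon^2}{|\T^2|}.
\]
Then $|Av|^2=\frac12(\Delta\psi)^2$. Outside $O_\varepsilon$ the coefficient of $|Dv|^2$ vanishes, and $|Av|^2=O(\varepsilon^4)$.

Near the origin, the periodic Green function differs from the Newtonian kernel by a smooth function. The Newtonian potential of $\mathbf 1_{O_\varepsilon}$ has Hessian $\frac12\mathbb I$ in $O_\varepsilon$. Hence, in $O_\varepsilon$, we have $\nabla^2\psi=\frac12\mathbb I+O(\varepsilon^2)$, and so $|Dv|^2=O(\varepsilon^4)$ and $|Av|^2=\frac12+O(\varepsilon^2)$. It follows that
\[
Q(\theta,v)=-\frac{\pi\varepsilon^2}2N(\tM)+O(\varepsilon^4),
\]
which is negative for small $\varepsilon$.

The functional $Q$ is continuous under convergence of $v$ in $H^1$ and bounded almost everywhere convergence of $\theta$. By mollification we obtain a smooth $\theta^0$ with values in $[\tm,\tM]$, and a smooth solenoidal $w$, such that $Q(\theta^0,w)<0$. Subtracting a constant from $w$, we may assume that $\int\rho^0w=0$.

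For $\lambda>0$, the data $\theta^0$ and $u^0=\lambda w+k(\theta^0)\nabla\theta^0$ satisfy \eqref{eq:data}. Their dissipation is $\lambda^2Q(\theta^0,w)$ plus a term independent of $\lambda$, so it is negative for large $\lambda$. Finally, Lemma \ref{lem:ref} and the first assertion of Lemma \ref{lem:coer} do not use the bound on the temperature ratio. Hence every smooth solution with these data satisfies $E'(0)=-\D(0)>0$.\qed

\begin{thebibliography}{99}

\bibitem{AS} P. Antonelli and S. Spirito, \emph{On the compactness of finite energy weak solutions to the quantum Navier-Stokes equations}, J. Hyperbolic Differ. Equ. 15 (2018).

\bibitem{BLUY} C. Bardos, C. D. Levermore, S. Ukai and T. Yang, \emph{Kinetic equations: fluid dynamical limits and viscous heating}, Bull. Inst. Math. Acad. Sin. (N.S.) 3 (2008).

\bibitem{Bo} A. V. Bobylev, \emph{Quasistationary hydrodynamics for the Boltzmann equation}, J. Stat. Phys. 80 (1995).

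\bibitem{Br} H. Brenner, \emph{Navier-Stokes revisited}, Physica A 349 (2005).

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. 238 (2003).

\bibitem{BES} D. Bresch, E. H. Essoufi and M. Sy, \emph{Effect of density dependent viscosities on multiphasic incompressible fluid models}, J. Math. Fluid Mech. 9 (2007).

\bibitem{BGZ} D. Bresch, V. Giovangigli and E. Zatorska, \emph{Two-velocity hydrodynamics in fluid mechanics: Part I. Well posedness for zero Mach number systems}, J. Math. Pures Appl. 104 (2015); arXiv:1411.5482.

\bibitem{CC} S. Chapman and T. G. Cowling, \emph{The Mathematical Theory of Non-Uniform Gases}, 3rd ed., Cambridge University Press, 1970.

\bibitem{CDSV} T. Crin-Barat, N. De Nitti, S. \v{S}kondri\'c and A. Violini, \emph{Regularity aspects of Leray-Hopf solutions to the 2D inhomogeneous Navier-Stokes system and applications to weak-strong uniqueness}, preprint (2024).

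\bibitem{DL} R. Danchin and X. Liao, \emph{On the well-posedness of the full low Mach number limit system in general critical Besov spaces}, Commun. Contemp. Math. 14 (2012); arXiv:1202.0016.

\bibitem{DEL} A. De Masi, R. Esposito and J. L. Lebowitz, \emph{Incompressible Navier-Stokes and Euler limits of the Boltzmann equation}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{EGMW} R. Esposito, Y. Guo, R. Marra and L. Wu, \emph{Ghost effect from Boltzmann theory}, arXiv:2301.09427.

\bibitem{HT} F. Huang and W. Tan, \emph{On the strong solution of the ghost effect system}, SIAM J. Math. Anal. 49 (2017).

\bibitem{J} A. J\"ungel, \emph{Global weak solutions to compressible Navier-Stokes equations for quantum fluids}, SIAM J. Math. Anal. 42 (2010).

\bibitem{KGF} M. N. Kogan, V. S. Galkin and O. G. Fridlender, \emph{Stresses produced in gases by temperature and concentration inhomogeneities. New types of free convection}, Usp. Fiz. Nauk 119 (1976), 111--125.

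\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LST} C. D. Levermore, W. Sun and K. Trivisa, \emph{Local well-posedness of a ghost effect system}, Indiana Univ. Math. J. 60 (2011).

\bibitem{Li} X. Liao, \emph{A global existence result for a zero Mach number system}, J. Math. Fluid Mech. 16 (2014); arXiv:1403.3154.

\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, \emph{Global unique solvability of inhomogeneous Navier-Stokes equations with bounded density}, Comm. Partial Differential Equations 38 (2013).

\bibitem{S} Y. Sone, \emph{Kinetic Theory and Fluid Dynamics}, Birkh\"auser, 2002.

\end{thebibliography}

\end{document}
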